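\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\begin{center}
{\large JECH--KUNEN TREES WITHOUT KUREPA TREES:\\ A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
Shelah and Jin proved, from an inaccessible cardinal, that $CH$ and
$2^{\omega_1}>\omega_2$ can hold in a model which has Jech--Kunen trees and
has no Kurepa trees. We give a short proof using one countably closed poset,
whose conditions list countably many forbidden nodes. The same poset yields
$\omega_1$ Jech--Kunen trees with prescribed numbers of branches.
\end{quote}

Throughout, an $\omega_1$--tree is a tree whose height and cardinality are
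both $\omega_1$; its levels may be uncountable. A branch is a chain with a
node on each level. A Kurepa tree is an $\omega_1$--tree with countable levels
and at least $\omega_2$ branches. A Jech--Kunen tree is an $\omega_1$--tree
with at least $\omega_2$, but fewer than $2^{\omega_1}$, branches.

\medskip

Silver [Si] eliminated Kurepa trees by collapsing an inaccessible cardinal to
$\omega_2$. Jech [Je] forced a Kurepa tree with fewer than $2^{\omega_1}$
branches, and Kunen found a model of $CH$ and $2^{\omega_1}>\omega_2$ with
trees of neither kind (see [Ju, Theorem 4.8]).

Shelah and Jin [SJ, Theorem 8] obtained such a model with a Jech--Kunen tree
and no Kurepa trees. They build a tree by a diagonalization against Cantor
subtrees of its countable powers, and show that a countable support power of
it adds no reals and creates no Kurepa trees. A further argument, with a
partition of $\omega_1$ into stationary sets, gives $\omega_1$ trees with
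different numbers of branches [SJ, Theorem 9].

The idea of adding the tree generically appears in the third concluding remark
of [SJ], and is carried out in [JS], the closest earlier work we know. The
poset $\mathbb{J}_{S,I}$ of [JS, \S2] consists of countable trees with labelled
maximal nodes. Its order uses a stationary, costationary set $S$ to regulate
where a tree may be enlarged. In [JS, \S3] it serves to simplify two older
proofs. As we recall, one of these concerns the present theorem; we have not
been able to consult that section, and our comparison is with \S2. More
recently, Lambie-Hanson and Stejskalov\'a [LS] gave models of $GCH$ without
Kurepa trees in which some $\omega_1$--tree has $\omega_2$ branches and no copy
of $2^{\leq\omega}$. They also study full trees, which omit at most one limit
point on each level.

Our simplification is to let a condition list countably many nodes which are
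\emph{excluded} from the tree, all other nodes up to its height being allowed.
Lower bounds are then plain unions, and they commute with restriction to a set
of coordinates. No pruning, distributivity argument or stationary set is
needed, and both theorems of [SJ] come from one proof. The labelled branches,
and the way other branches are excluded in Claim 4.3, are adapted from the
Kurepa tree forcing of Stewart and Jech (see [Je]). Claim 4.2 is Silver's
splitting argument, with the restrictions of the conditions kept in step. We
quote only textbook facts about forcing and the $\Delta$--system lemma, for
which see [K].

\medskip

We now fix notation and define the poset. Work in a countable transitive model
$M$ of $ZFC$. Let $\kappa$ be strongly inaccessible, let $\lambda>\kappa$ be a
cardinal with $\lambda^{<\kappa}=\lambda$, and let $c:\lambda\to\omega_1$ be
any function. We write $|t|$ for the length of a sequence $t$, and count $t$
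among its own initial segments. The L\'evy collapse $Lv(\kappa,\omega_1)$
consists of the countable partial functions $l$ from $\kappa\times\omega_1$ to
$\kappa$ such that $l(\gamma,\xi)<\gamma$ whenever $l(\gamma,\xi)$ is defined.

A condition of $\PP$ is a quadruple $p=\langle l_p,\delta_p,F_p,x_p\rangle$
such that

(a) $l_p\in Lv(\kappa,\omega_1)$ and $1\leq\delta_p<\omega_1$,

(b) $F_p$ is a countable set of sequences $t\in\omega_1^{<\omega_1}$ with
$2\leq|t|\leq\delta_p$,

(c) $x_p$ is a countable partial function from $\lambda$ to
$\omega_1^{\delta_p}$, and for each $i\in\dom x_p$ the sequence $x_p(i)$ begins
with $c(i)$ and has no initial segment in $F_p$.

\noindent We call $\delta_p$ the height of $p$, and the members of $F_p$ its
forbidden nodes. Put $q\leq p$ ($q$ is stronger) if $l_q\supseteq l_p$,
$\delta_q\geq\delta_p$,
\[F_p=\{t\in F_q:|t|\leq\delta_p\},\]
and for every $i\in\dom x_p$ we have $i\in\dom x_q$ and
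$x_q(i)\supseteq x_p(i)$.

For $X\subseteq\lambda$ let
\[p\res X=\langle l_p\res(X\times\omega_1),\ \delta_p,\ F_p,\ x_p\res X\rangle
\quad\mbox{and}\quad \PP_X=\{p\in\PP:p\res X=p\}.\]
Restriction preserves the order, and $p\leq p\res X$. An ordinal
$\nu<\omega_1$ is \emph{fresh} for $p$ if it occurs in no member of $F_p$. All
but countably many $\nu$ are fresh for $p$.

\begin{lemma}
Let $p\in\PP$.

(1) For distinct $i,j<\lambda$ and $\xi<\omega_1$ there is $q\leq p$ such that
$\delta_q>\xi$, $i,j\in\dom x_q$ and $x_q(i)\neq x_q(j)$.

(2) If $r\in\PP_X$ and $r\leq p\res X$, then there is $q\leq p$ with
$q\res X=r$.
\end{lemma}

\noindent{\bf Proof:}\quad
(1) Take $\nu$ fresh for $p$. If $i\notin\dom x_p$, assign to $i$ the sequence
$\langle c(i),\nu,\nu,\ldots\rangle$ of length $\delta_p$, and likewise for
$j$. Now prolong all the sequences to a common countable length above $\xi$
and $\delta_p$, making those at $i$ and $j$ differ. Keep $l_p$ and $F_p$.
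Clause (c) holds because no forbidden node is longer than $\delta_p$.

(2) Take $\nu$ fresh for $r$. Let $q=\langle l_p\cup l_r,\delta_r,F_r,x\rangle$,
where $x$ extends $x_r$ as follows: for $i\in\dom x_p\smallsetminus X$, the
sequence $x(i)$ is $x_p(i)$ prolonged to length $\delta_r$ by repeating $\nu$.
An initial segment of such an $x(i)$ of length at most $\delta_p$ is not in
$F_p$, hence not in $F_r$. A longer one contains $\nu$, so it is not in $F_r$
either. Thus $q$ is a condition, $q\leq p$ and $q\res X=r$.\quad$\Box$

\bigskip

We call a condition $q$ as in (2) a \emph{lift} of $p$ to $r$. Note that
$q\leq r$.

For a decreasing sequence $\langle p_n:n\in\omega\rangle$ in $\PP$, let
\[\lim_n p_n=\Big\langle\bigcup_n l_{p_n},\ \sup_n\delta_{p_n},\
\bigcup_n F_{p_n},\ x\Big\rangle,\]
where $\dom x=\bigcup_n\dom x_{p_n}$ and $x(i)$ is the union of those
$x_{p_n}(i)$ which are defined.

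\begin{lemma}
The quadruple $\lim_n p_n$ is a condition below every $p_n$, so $\PP$ is
$\omega_1$--closed. Every infinite subsequence has the same limit, and
$(\lim_n p_n)\res X=\lim_n(p_n\res X)$ for all $X\subseteq\lambda$.
\end{lemma}

\noindent{\bf Proof:}\quad
Suppose that $t\in F_{p_n}$ is an initial segment of $x(i)$. Take $m\geq n$
with $i\in\dom x_{p_m}$. Then $t\in F_{p_m}$ and $|t|\leq\delta_{p_m}$, so
$t\subseteq x_{p_m}(i)$, contrary to (c) for $p_m$. Everything else is
immediate from the definitions.\quad$\Box$

\begin{lemma}
If $|X|<\kappa$, then $|\PP_X|<\kappa$. Moreover $|\PP|\leq\lambda$, and $\PP$
has the $\kappa$--c.c.
\end{lemma}

\noindent{\bf Proof:}\quad
Take a cardinal $\rho<\kappa$ above $\omega_1$, $|X|$ and $\sup(X\cap\kappa)$.
Conditions are countable objects, so $|\PP_X|\leq\rho^\omega<\kappa$ and
$|\PP|\leq\lambda^\omega=\lambda$.

Each condition $p$ belongs to $\PP_{X_p}$ for some countable $X_p$. Among any
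$\kappa$ conditions there are $\kappa$ whose sets $X_p$ form a
$\Delta$--system, say with root $X$. Two of these, $p$ and $q$, satisfy
$p\res X=q\res X$. Then $\langle l_p\cup l_q,\delta_p,F_p,x_p\cup x_q\rangle$
extends both.\quad$\Box$

\begin{theorem}
Let $G$ be $\PP$--generic over $M$. In $M[G]$, $CH$ holds, $\omega_2=\kappa$,
$2^{\omega_1}=\lambda$, and the cardinals of $M$ above $\kappa$ are preserved.
There are no Kurepa trees, and for each $\alpha$ in the range of $c$ there is
an $\omega_1$--tree $T^\alpha$ with exactly $|c^{-1}\{\alpha\}|$ branches.
\end{theorem}

\noindent{\bf Proof:}\quad
Let $F=\bigcup_{p\in G}F_p$, and for $i<\lambda$ let
\[b_i=\bigcup\{x_p(i):p\in G\mbox{ and }i\in\dom x_p\}.\]
By Lemma 1(1), the $b_i$ are distinct functions from $\omega_1$ to $\omega_1$.
By (c), $b_i(0)=c(i)$ and $b_i$ has no initial segment in $F$. Let
\[T^\alpha=\{b_i\res\xi:c(i)=\alpha\mbox{ and }\xi<\omega_1\},\]
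ordered by inclusion.

\medskip

{\bf Claim 4.1}.\quad The assertions about cardinals hold.

Proof of Claim 4.1:\quad
By Lemmas 2 and 3, no countable sequences of elements of $M$ are added, and
$\omega_1$ and all cardinals $\geq\kappa$ are preserved. The first coordinate
collapses every uncountable cardinal below $\kappa$, including
$(2^\omega)^M$, to $\omega_1$. Hence $\kappa=\omega_2$ and $CH$ holds. The
$b_i$ show that $2^{\omega_1}\geq\lambda$. In $M$ there are at most
$(\lambda^{<\kappa})^{\omega_1}=\lambda$ nice names for subsets of $\omega_1$,
so $2^{\omega_1}=\lambda$.

\medskip

{\bf Claim 4.2}.\quad In $M[G]$, every tree of height $\omega_1$ with
countable levels has fewer than $\kappa$ branches.

Proof of Claim 4.2:\quad
Number the nodes on each level by natural numbers, so that the branches form a
set $Y$ of functions from $\omega_1$ to $\omega$. The node of a branch on level
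$\delta$ determines the earlier ones, so each set
$Y_\delta=\{y\res\delta:y\in Y\}$ is countable. Choose a name $\dot Y$ for $Y$
which every condition forces to be a set of functions from $\omega_1$ to
$\omega$ with all $\dot Y_\delta$ countable. (Let it denote $\emptyset$
whenever this would fail.)

Since $\PP$ is $\omega_1$--closed, we can choose in $M$, for each
$\delta<\omega_1$, a maximal antichain $A_\delta$ of conditions each of which
forces $\dot Y_\delta$ to equal a particular countable set of $M$. By the
$\kappa$--c.c.\ there is $X\subseteq\lambda$ in $M$ with $|X|<\kappa$ and
$A_\delta\subseteq\PP_X$ for all $\delta$. Let
\[H=G\cap\PP_X=\{p\res X:p\in G\}.\]
If $D$ is dense in $\PP_X$, then $\{q:q\res X\in D\}$ is dense in $\PP$ by
Lemma 1(2). So $H$ is $\PP_X$--generic over $M$. As $|\PP_X|<\kappa$, the model
$M[H]$ has fewer than $\kappa$ functions from $\omega_1$ to $\omega$. It is
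therefore enough to prove $Y\subseteq M[H]$. Suppose instead that
$p\Vdash\dot y\in\dot Y\smallsetminus M[\dot H]$.

\medskip

{\bf Subclaim 4.2.1}.\quad Every $q\leq p$ has two extensions which have the
same restriction to $X$ and force different values for some $\dot y(\xi)$.

Proof of Subclaim 4.2.1:\quad
Suppose $q$ has no such extensions. Take a generic $G'$ containing $q$, and let
$H'=G'\cap\PP_X$. The set
\[z=\{\langle\xi,n\rangle:\mbox{some }q'\leq q\mbox{ with }q'\res X\in H'
\mbox{ forces }\dot y(\xi)=n\}\]
belongs to $M[H']$ and includes $\dot y_{G'}$. Let $q'$ and $q''$ witness that
$\langle\xi,n\rangle$ and $\langle\xi,m\rangle$ are in $z$. Choose $r\in H'$
below $q'\res X$ and $q''\res X$, and lift both $q'$ and $q''$ to $r$. The
lifts have the same restriction, so $n=m$. Thus $z$ is a function, and
$\dot y_{G'}=z\in M[H']$. This contradicts $q\leq p$ and proves the subclaim.

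\medskip

Work in $M$, and list $2^{<\omega}$ as $s_0,s_1,\ldots$ with shorter sequences
first. We define conditions $q_s\leq p$ for $s\in2^{<\omega}$, and a decreasing
sequence $\langle r_n:n\in\omega\rangle$ in $\PP_X$. Start with
$q_\emptyset=p$ and $r_0=p\res X$. At step $n$ the condition $q_{s_n}$ is
already defined, and its restriction to $X$ is one of $r_0,\ldots,r_n$. Lift
$q_{s_n}$ to $r_n$ and apply the subclaim to the lift. This gives
\[q_{s_n{}^\frown0},\ q_{s_n{}^\frown1}\leq q_{s_n}\]
which have a common restriction $r_{n+1}\leq r_n$ and force different values
for some $\dot y(\xi_n)$.

Let $r=\lim_n r_n$, and for $f\in2^\omega$ let $q_f=\lim_k q_{f\res k}$. The
restrictions of the $q_{f\res k}$ form an infinite subsequence of the $r_n$.
By Lemma 2,
\[q_f\res X=r\quad\mbox{for every }f\in2^\omega.\]
Take $\delta<\omega_1$ above all the $\xi_n$, and take $a\in A_\delta$
compatible with $r$. Let $L$ be the countable set such that
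$a\Vdash\dot Y_\delta=L$. Both $a$ and $r$ are in $\PP_X$, so restricting a
common extension gives $r'\in\PP_X$ below both.

For each $f$, a lift of $q_f$ to $r'$ lies below $a$. Hence some extension of
$q_f$ forces $\dot y\res\delta=t_f$ for some $t_f\in L$. If $f\neq g$ and $s_n$
is their longest common initial segment, then $t_f(\xi_n)\neq t_g(\xi_n)$. So
$f\mapsto t_f$ maps $2^\omega$ injectively into the countable set $L$, which
is absurd.

\medskip

{\bf Claim 4.3}.\quad In $M[G]$, every function $y:\omega_1\to\omega_1$ other
than the $b_i$ has an initial segment in $F$.

Proof of Claim 4.3:\quad
Let $p_0$ be any condition forcing that $\dot y:\omega_1\to\omega_1$ differs
from every $\dot b_i$. It suffices to find an extension of $p_0$ which forces
an initial segment of $\dot y$ into $\dot F$. Choose $p_0\geq p_1\geq\cdots$,
with strictly increasing heights $\delta_n$, so that

(1) $p_{n+1}$ forces $\dot y\res\delta_n=t_n$ for some $t_n\in M$,

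(2) $p_{n+1}$ forces $\dot y\res\delta_{n+1}\neq\dot b_i\res\delta_{n+1}$ for
every $i\in\dom x_{p_n}$.

\noindent To get $p_{n+1}$, use $\omega_1$--closure to decide
$\dot y\res\delta_n$ and, for each of the countably many $i$, a place where
$\dot y$ and $\dot b_i$ differ. Then raise the height above these places.

Let $q=\lim_n p_n$ and $t=\bigcup_n t_n$. Then $|t|=\delta_q$, and by (2),
$t\neq x_q(i)$ for all $i\in\dom x_q$. Hence
\[q^*=\langle l_q,\ \delta_q,\ F_q\cup\{t\},\ x_q\rangle\]
is a condition. Since $t$ is longer than every $\delta_n$, we still have
$q^*\leq p_n$ for all $n$. So $q^*$ forces
$\dot y\res\delta_q=t\in\dot F$.

\medskip

Finally, let $\alpha$ be in the range of $c$. The tree $T^\alpha$ has height
$\omega_1$, and it has size $\omega_1$ by $CH$. The union of any of its
branches begins with $\alpha$ and has no initial segment in $F$. By Claim 4.3
it is some $b_i$ with $c(i)=\alpha$. Conversely, these $b_i$ give distinct
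branches of $T^\alpha$.\quad$\Box$

\bigskip

Theorems 8 and 9 of [SJ] now follow by choosing $c$.

\begin{theorem}
If $ZFC$ is consistent with a strongly inaccessible cardinal, then it is
consistent with the following: $CH$ holds, $2^{\omega_1}>\omega_2$, no Kurepa
tree exists, and there are $\omega_1$ Jech--Kunen trees, no two of which have
the same number of branches.
\end{theorem}

\noindent{\bf Proof:}\quad
Let $\kappa$ be strongly inaccessible, $\theta=\kappa^{+\omega_1}$ and
$\lambda=2^\theta$. Then $\lambda^{<\kappa}=\lambda>\theta$. Choose
$c:\lambda\to\omega_1$ with $|c^{-1}\{\alpha\}|=\kappa^{+\alpha}$ for
$0<\alpha<\omega_1$. In the model of Theorem 4, the trees $T^\alpha$ for
$0<\alpha<\omega_1$ are as required.\quad$\Box$

\bigskip

\noindent{\bf Concluding remarks}.\quad
(1) The numbers of branches can be any $\omega_1$--sequence of cardinals in
$[\kappa,\lambda)$, regular or not. Under $GCH$ in $M$, any $\lambda>\kappa$ of
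cofinality at least $\kappa$ is allowed. So every choice of cardinals in the
proofs of [SJ] is covered, for instance $2^{\omega_1}=\omega_3$ with a tree
having $\omega_2$ branches.

(2) The pruned trees of [SJ] must keep some limit points of each relevant
Cantor subtree and omit others. Here the two demands are met by two lower
bounds of a decreasing sequence. The limit, used in Claim 4.2, forbids no new
node. The condition $q^*$ of Claim 4.3 forbids exactly one.

(3) The large cardinal assumption cannot be dropped. By a theorem of Solovay
(see [Je, \S4]), if there is no Kurepa tree, then $\omega_2$ is inaccessible
in the constructible universe.

\end{document}
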